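\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{parts}{enumerate}{1}
\setlist[parts,1]{label=(\alph*)}
\newlist{options}{enumerate}{1}
\setlist[options,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
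\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\title{Maximal trinomial curves and their genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all curves given by an equation with three terms that attain the Hasse--Weil upper bound. There are no restrictions on the finite field, the exponents or the coefficients, and the answer consists of three explicit families. Along the way, we classify the supersingular Delsarte hypersurfaces in tori of any dimension.

We then count the genera that occur. For every prime $p$, a positive proportion of all integers turn out to be genera of maximal curves of characteristic $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_{q^2}$. The curve is called \emph{maximal} if it has $q^2+1+2gq$ rational points, and \emph{minimal} if it has $q^2+1-2gq$ rational points.

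By a \emph{trinomial curve}, we mean the smooth projective model of a plane curve
\begin{equation}
\label{eq:trinomial}
c_0x^{v_0}+c_1x^{v_1}+c_2x^{v_2}=0
\end{equation}
in the variables $x=(x_1,x_2)$, with nonzero coefficients $c_i$ and with exponents $v_0,v_1,v_2\in\Z^2$ that are not collinear. Many of the best known maximal curves are of this shape, starting with the Hermitian curve $x_1^{q+1}+x_2^{q+1}+1=0$.

The question of which trinomial curves are maximal has been treated one family at a time. For instance, the answer is known in the following cases:
\begin{itemize}
\item For the Hurwitz curves $x^ny+y^n+x=0$. (See Aguglia, Korchm\'aros and Torres \cite{akt}.)
\item For Fermat curves and for the curves $x^n+y^m=1$. (See Garcia and Tafazolian \cite{gt}, and Tafazolian and Torres \cite{tt-fermat}.)
\item For the hyperelliptic curves $y^2=x^{2g+1}+x$. (See Tafazolian \cite{tafazolian}.)
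\item For the curves $y^n=x^m+x$ with special values of $n$, $m$ or $q$. (See Tafazolian and Torres \cite{tt}, and the recent work of Dias and Tafazolian \cite{dt} on $n=3$.)
\end{itemize}
Nie \cite{nie} expressed the zeta function of an arbitrary trinomial curve in terms of Jacobi sums and used it to study maximality. As far as we know, no complete classification has been given.

In this paper, we solve the problem in general. The exponents enter through the finite group
\[
\Lambda:=\Big\{\alpha\in(\Z_{(p)}/\Z)^3 \;\Big|\; \sum_i\alpha_i=0,\ \sum_i\alpha_iv_i=0\Big\}.
\]
Let $N$ be its exponent, let $\lambda_i:\Lambda\to\Q/\Z$ be the $i$-th coordinate, and let $n_i$ be the order of $\lambda_i$. Let $\Lo\subseteq\Lambda$ be the set of elements with no zero coordinate. Fix an injective character $\omega$ of $\F_{q^2}^\times$ and an element $\xi\in\F_{q^2}^\times$ with $\xi^q=-\xi$. If $N\mid q^2-1$, we write $\chi_\alpha(c):=\prod_i\omega(c_i)^{(q^2-1)\alpha_i}$ for $c=(c_0,c_1,c_2)$.

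\begin{theorem}[see Theorem~\ref{thm:main}\ref{item:main-list}]
\label{thm:main-intro}
A trinomial curve \eqref{eq:trinomial} of positive genus over $\F_{q^2}$ is maximal if and only if $N\mid q^2-1$ and, for some numbering of the three terms, one of the following holds:
\begin{options}
\item\label{case:fermat}
$N\mid q+1$, and $\chi_\alpha(c)=1$ for all $\alpha\in\Lo$.
\item\label{case:pair}
$n_1\mid q+1$, we have $\lambda_2=-p^j\lambda_0$ for some $j\geq0$, and $\chi_\alpha(c)=\chi_\alpha(-1,\xi,1)$ for all $\alpha\in\Lo$.
\item\label{case:hyperelliptic}
$n_1=2$, the number $N$ divides $p^k+1$ for some $k\geq1$ but does not divide $q+1$, and $\chi_\alpha(c)=-1$ for all $\alpha\in\Lo$.
\end{options}
\end{theorem}

For a given family of equations, these conditions amount to a few congruences. We spell them out for the curves $y^n=x^m+x$ in Corollary~\ref{cor:family}. We also describe the maximal curves that acquire a trinomial equation only over $\Fbar$. (See Corollary~\ref{cor:twists}.)

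Maximal curves are supersingular. For cyclic $\Lambda$, the supersingular trinomial curves were determined by Aoki \cite[Theorem~1.1]{aoki}, and the relation $\lambda_2=-p^j\lambda_0$ is taken from his work. Booher and Pries \cite{bp} and Schmidt \cite{schmidt} treated cyclic and non-cyclic groups in small genus by computer. We prove a criterion that covers all groups $\Lambda$ and any number of variables. (See Theorem~\ref{thm:supersingular}. For Fermat varieties, compare Shioda and Katsura \cite{sk}.) Maximality is a strictly stronger requirement, even if one is free to choose the field and the twist: there are supersingular trinomial curves with no maximal model over any finite field. (See Example~\ref{ex:never-maximal}.)

Our second result concerns the genera in which the Hasse--Weil upper bound is attained when the characteristic is fixed and $q$ varies.

\begin{theorem}[see Theorem~\ref{thm:genera}]
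\label{thm:genera-intro}
There is an absolute constant $\delta>0$ with the following property. For every prime $p$, the set of genera of maximal curves of characteristic $p$ has lower density at least $\delta$.
\end{theorem}

The curves we use are Galois quotients of Hermitian curves. Many formulas for the genera of such quotients are available (see for example \cite{gsx} and \cite{ckt}), but we know of no earlier proof that their values make up a positive proportion of the integers. Our method does not decide whether all genera, or almost all genera, occur.

\section{Definitions}

\subsection{Delsarte hypersurfaces}

Let $n\geq2$, let $v_0,\dots,v_n\in\Z^n$ be affinely independent, and let $c_0,\dots,c_n$ be nonzero elements of a finite field of characteristic $p$. We call
\[
V:=\Big\{x\in\Gm^n \;\Big|\; \sum_{i=0}^nc_ix^{v_i}=0\Big\}
\]
a \emph{Delsarte hypersurface}. We define $\Lambda\subseteq(\Z_{(p)}/\Z)^{n+1}$, as well as $\Lo$, $\lambda_i$, $n_i$ and $N$, as in the introduction. Thus $\sum_i\lambda_i=0$, and $N=\lcm(n_0,\dots,n_n)$ is prime to $p$.

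\begin{definition}
A variety over a finite field of characteristic $p$ is \emph{supersingular} if, over some finite extension, all reciprocal zeros and poles of its zeta function are powers of $p$.

A positive integer is \emph{semiprimitive} if it divides $p^k+1$ for some $k\geq1$.
\end{definition}

If $m>2$ is semiprimitive, we write $k(m)$ for the smallest such $k$. Then $p$ has order $2k(m)$ modulo $m$, and $m\mid p^k+1$ holds exactly for the odd multiples $k$ of $k(m)$.

\subsection{Trinomial curves}
\label{subsn:curves}

Let $n=2$. Putting $u_i=c_ix^{v_i}$ maps $V$ to the line $L\subset\PP^2$ given by $u_0+u_1+u_2=0$. This map is obtained by pulling back an isogeny of tori, which factors into a purely inseparable isogeny and an \'etale one. The \'etale part yields the Kummer cover $X'\to L$ whose function field is generated by the monomials
\[
\prod_i(u_i/c_i)^{a_i}
\qquad\textnormal{for }a\in\Z_{(p)}^3\textnormal{ with }\sum_ia_i=0\textnormal{ and }(a\bmod\Z^3)\in\Lambda.
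\]
Over $\Fbar$, this cover depends only on $\Lambda$, and we denote it by $X_\Lambda\to L$. It is connected, its Galois group is dual to $\Lambda$, and it is unramified outside the three points $u_i=0$, where its ramification indices are $n_i$. Every finite subgroup of $\{\alpha\in(\Z_{(p)}/\Z)^3\mid\sum_i\alpha_i=0\}$ arises from some trinomial: take a basis of the above group of monomials as coordinates.

The smooth projective model $X$ of $V_{\mathrm{red}}$ is purely inseparable over $X'$, so both curves have the same genus and the same number of points over every finite field. We may therefore work with $X'$ in place of $X$.

Any two of the subgroups $\ker(\lambda_i)$ intersect trivially. The Riemann--Hurwitz formula thus gives
\begin{equation}
\label{eq:genus}
2g=|\Lambda|-\sum_i|\ker(\lambda_i)|+2=|\Lo|.
\end{equation}

\begin{lemma}
\label{lem:group}
Assume that $g\geq1$.
\begin{parts}
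\item\label{item:group-exponent}
The subgroup generated by $\Lo$ has exponent $N$. It equals $\Lambda$ if $g\geq2$.
\item\label{item:group-sign}
If some character of $\Lambda$ is equal to $-1$ on all of $\Lo$, then $n_i=2$ for some $i$.
\end{parts}
\end{lemma}
\begin{proof}
\begin{parts}
\item
Let $\Lambda'$ be this subgroup. By \eqref{eq:genus}, the curves $X_\Lambda$ and $X_{\Lambda'}$ have the same genus. Hence $X_\Lambda\to X_{\Lambda'}$ is unramified, and it is an isomorphism if $g\geq2$. In particular, $\Lambda$ and $\Lambda'$ give the same ramification indices $n_i$.
\item
If $g=1$, then $(n_0,n_1,n_2)$ is a permutation of $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. The last case is impossible because $|\Lambda|$ must be even.

Let $g\geq2$. By \ref{item:group-exponent}, the kernel $K$ of the character has index $2$. It is disjoint from $\Lo$. If $K\subseteq\ker(\lambda_i)$ for some $i$, then $n_i=2$. Otherwise, for every nonzero element of $K$, say $(0,\beta,-\beta)$, there is a nonzero element of $K$ with a different zero coordinate, say $(\beta',0,-\beta')$. Neither their sum nor their difference lies in $\Lo$, which forces $\beta=\beta'=\frac12$. Thus $2K=0$. Now take $\alpha\in\Lo$. As $2\alpha\in K$, we have $2\alpha_i=0$ for some $i$. Since $K$ and $\alpha$ generate $\Lambda$, it follows that $n_i=2$.
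\qedhere
\end{parts}
\end{proof}

\section{Gauss sums}

We count points by the method of Weil \cite{weil}. Let $E$ be a field with $r=p^t$ elements, let $\psi(x):=\exp(2\pi\mathrm i\Tr_{E|\F_p}(x)/p)$, and let $\omega$ be an injective character of $E^\times$. For $\beta\in\frac1{r-1}\Z/\Z$, put
\[
\chi_\beta:=\omega^{(r-1)\beta},
\qquad
G(\beta):=\sum_{x\in E^\times}\chi_\beta(x)\psi(x).
\]
For tuples, we again write $\chi_\alpha(c):=\prod_i\chi_{\alpha_i}(c_i)$. We need the following classical facts. (See \cite[Chapters~1 and~11]{bew}.)
\begin{itemize}
\item We have $G(0)=-1$ and $G(p\beta)=G(\beta)$. If $\beta\neq0$, then $|G(\beta)|=\sqrt r$ and $G(\beta)G(-\beta)=\chi_\beta(-1)r$.
\item (Davenport--Hasse) If a character is composed with the norm from the extension of $E$ of degree $s$, then $-G(\beta)$ is replaced by $(-G(\beta))^s$.
\item (Stickelberger) Let $\nu$ be a valuation of $\overline\Q\subset\CC$ with $\nu(p)=1$. For a suitable choice of $\omega$, we have $\nu(G(\beta))=\sum_{j=0}^{t-1}\langle p^j\beta\rangle$ for all $\beta$, where $\langle\cdot\rangle$ is the fractional part.
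\end{itemize}

\begin{lemma}[{Point counts, cf.\ \cite{weil} and \cite{nie}}]
\label{lem:count}
Assume that $E$ contains the coefficients $c_i$.
\begin{parts}
\item\label{item:count-open}
For any $n$, we have
\[
r\cdot|V(E)|=(r-1)^n+\sum_{\substack{\alpha\in\Lambda:\\(r-1)\alpha=0}}\chi_\alpha(c)^{-1}\prod_iG(\alpha_i).
\]
\item\label{item:count-curve}
For $n=2$, we have
\[
|X(E)|=r+1+\frac1r\sum_{\substack{\alpha\in\Lo:\\(r-1)\alpha=0}}\chi_\alpha(c)^{-1}G(\alpha_0)G(\alpha_1)G(\alpha_2).
\]
\end{parts}
\end{lemma}
\begin{proof}
\begin{parts}
\item
By orthogonality of additive characters,
\[
r\cdot|V(E)|=(r-1)^n+\sum_{s\in E^\times}\sum_{x\in(E^\times)^n}\prod_i\psi(sc_ix^{v_i}).
\]
Insert $\psi(y)=\frac1{r-1}\sum_\beta G(\beta)\chi_\beta(y)^{-1}$ in each factor. The sum over $s$ and $x$ then selects the tuples $\alpha$ with $\sum_i\alpha_i=0$ and $\sum_i\alpha_iv_i=0$.
\item
The terms $(r-1)^2$ and $\alpha=0$ together contribute $r-2$ to $|V(E)|$. A nonzero element $(0,\beta,-\beta)$ of $\ker(\lambda_0)$ contributes $-\chi_\beta(-c_2/c_1)$.

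Let $d=|\ker(\lambda_0)|$. The largest subcover of $X'\to L$ that is unramified over $u_0=0$ is given by $z^d=c_2u_1/(c_1u_2)$, and $X'$ is totally ramified over its points above $u_0=0$. The number of $E$-points of $X'$ above $u_0=0$ is therefore the number of $z\in E$ with $z^d=-c_2/c_1$. This is $1+\sum_\beta\chi_\beta(-c_2/c_1)$, summed over the same $\beta\neq0$ as before. The other two branch points are treated alike, and adding everything gives the claim.
\qedhere
\end{parts}
\end{proof}

The following evaluations also go back to Stickelberger.

\begin{lemma}[Semiprimitive Gauss sums]
\label{lem:semiprimitive}
Let $E=\F_{q^2}$, let $m$ be a semiprimitive divisor of $q^2-1$, and let $0\neq\beta\in\frac1m\Z/\Z$.
\begin{parts}
\item\label{item:semiprimitive-odd}
If $m\mid q+1$, then $G(\beta)=q\chi_\beta(\xi)$ and $\chi_\beta(\xi)=\pm1$.
\item
If $m\nmid q+1$, then $G(\beta)=-q$.
\end{parts}
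\end{lemma}
\begin{proof}
\begin{parts}
\item
The character $\chi_\beta$ is trivial on $\F_q^\times$, which contains $\xi^2$. The sum of $\psi$ over a coset of $\F_q^\times$ is $q-1$ for the coset of $\xi$, and $-1$ for all other cosets.
\item
Write $q=p^f$. We have $m>2$. With $k=k(m)$, the assumptions say that $f/k$ is an even integer. The character $\chi_\beta$ is lifted from a character of $\F_{p^{2k}}^\times$ of the same order, whose Gauss sum is $\pm p^k$ by \ref{item:semiprimitive-odd}. Hence $-G(\beta)=(\mp p^k)^{f/k}=q$.
\qedhere
\end{parts}
\end{proof}

\section{Supersingular hypersurfaces}

Define the odd function $B:\Q/\Z\to\Q$ by $B(0):=0$ and $B(\beta):=\langle\beta\rangle-\frac12$ for $\beta\neq0$. Stickelberger's formula turns supersingularity into a linear relation between the functions $B\circ(p^j\lambda_i)$ on $\Lambda$. We first show that all such relations come from the oddness of $B$. For cyclic groups, this is essentially the ``terminal lemma'' of Morrison and Stevens.

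\begin{lemma}[{cf.\ \cite{ms}}]
\label{lem:independence}
Let $\Lambda$ be a finite abelian group and let $w:\Hom(\Lambda,\Q/\Z)\to\Q$ be a function such that $\sum_\mu w(\mu)\cdot B\circ\mu=0$. Then $w(\mu)=w(-\mu)$ for all $\mu$.
\end{lemma}
\begin{proof}
The even part of $w$ contributes nothing to the sum. We may thus assume that $w$ is odd, and we must show that $w=0$. If not, choose $\mu$ in the support of $w$ with the largest possible order $m$. Then $m\geq3$.

Write $e(\beta):=\exp(2\pi\mathrm i\beta)$. For a homomorphism $\mu'$ of order $m'$, we have the finite Fourier expansion
\[
B\circ\mu'=\frac{\mathrm i}{2m'}\sum_{h=1}^{m'-1}\cot\Big(\frac{\pi h}{m'}\Big)\cdot e\circ(h\mu').
\]
The character $e\circ\mu$ can occur here only if $\mu$ is a multiple of $\mu'$. If $w(\mu')\neq0$, this implies $\mu'=h^{-1}\mu$ for some $h\in(\Z/m\Z)^\times$, by the maximality of $m$. Taking the coefficient of $e\circ\mu$ in the given relation and combining $h$ with $-h$, we obtain
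\[
\sum_{\substack{0<h<m/2:\\\gcd(h,m)=1}}w(h^{-1}\mu)\cot\Big(\frac{\pi h}{m}\Big)=0.
\]
For every $m\geq3$, the cotangents in this sum are linearly independent over $\Q$. (This is due to Chowla for prime $m$. See Okada \cite{okada} for the general case.) Hence $w(\mu)=0$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:supersingular}
A Delsarte hypersurface $V\subset\Gm^n$ is supersingular if and only if the indices $i$ for which $n_i$ is not semiprimitive can be split into pairs $\{i,i'\}$, each satisfying $\lambda_{i'}=-p^j\lambda_i$ for some $j\geq0$.
\end{theorem}
\begin{proof}
Choose $E$ containing the coefficients and with $N\mid r-1$. For $\alpha\in\Lambda$, put
\[
\gamma_\alpha:=r^{-1}\chi_\alpha(c)^{-1}\prod_i(-G(\alpha_i)).
\]
By Lemma~\ref{lem:count}\ref{item:count-open} and the Davenport--Hasse relation, the number of points of $V$ over the extension of $E$ of degree $s$ is
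\[
r^{-s}(r^s-1)^n+(-1)^{n+1}\sum_{\alpha\in\Lambda}\gamma_\alpha^s.
\]
The numbers $\gamma_\alpha$ all enter with the same sign, so they cannot cancel each other. Thus $V$ is supersingular if and only if every $\gamma_\alpha/|\gamma_\alpha|$ is a root of unity.

These quotients are units away from $p$, and up to roots of unity they are permuted by Galois conjugation. By Kronecker's theorem, they are all roots of unity if and only if they all have valuation $0$ with respect to $\nu$. By Stickelberger's formula, this means that
\[
\sum_{i=0}^n\sum_{j=0}^{t-1}B\circ(p^j\lambda_i)=0.
\]
According to Lemma~\ref{lem:independence}, this holds if and only if, for each orbit $O$ of multiplication by $p$ on $\Hom(\Lambda,\Q/\Z)$, there are as many indices with $\lambda_i\in O$ as with $\lambda_i\in-O$. Finally, the orbit of $\lambda_i$ equals its own negative exactly when $n_i$ is semiprimitive.
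\end{proof}

Note that the theorem concerns the open variety $V$. For $n\geq3$, we make no claim about its compactifications. For $n=2$, the finitely many boundary points do not matter.

\begin{corollary}[{cf.\ \cite[Theorem~1.1]{aoki} for cyclic $\Lambda$}]
\label{cor:supersingular}
A trinomial curve is supersingular if and only if $N$ is semiprimitive or, for some numbering of the terms, $n_1$ is semiprimitive and $\lambda_2=-p^j\lambda_0$ for some $j\geq0$.
\end{corollary}
\begin{proof}
It only remains to show that $N$ is semiprimitive if $n_0$, $n_1$ and $n_2$ are. Let $S$ be the set of divisors of $N$ that are odd primes or equal to $4$. Since $\sum_i\lambda_i=0$, each element of $S$ divides at least two of the $n_i$. Any two elements $s,s'\in S$ therefore divide a common $n_i$, and $k(n_i)$ is an odd multiple of both $k(s)$ and $k(s')$. Every $n_i>2$ has a divisor in $S$, so the numbers $k(n_i)$ with $n_i>2$ all have the same $2$-adic valuation. Their least common multiple $k$ satisfies $N\mid p^k+1$.
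\end{proof}

\begin{remark}
The cover $X_\Lambda\to L$ is tame, but the second case has a wild explanation. Let $\lambda_2=-Q\lambda_0$, where $Q>1$ is a power of $p$. The Artin--Schreier curve $y^Q-y=x^{n_1}$ maps to $L$ by $(u_0:u_1:u_2)=(-y^Q:x^{n_1}:y)$. Each $\alpha\in\Lambda$ lifts to a triple $(a_0,a_1,-Qa_0)$ with sum $0$. The corresponding monomial pulls back to a constant multiple of $x^{n_1a_1}$, where $n_1a_1\in\Z$. Hence this Artin--Schreier curve covers $X_\Lambda$.
\end{remark}

\section{Maximal curves}

\begin{theorem}
\label{thm:main}
Let $X$ be a trinomial curve of positive genus over $\F_{q^2}$.
\begin{parts}
\item\label{item:main-necessary}
If $X$ is maximal or minimal, then $N\mid q^2-1$ and, for some numbering of the terms, the condition in at least one row of the following table holds.
\[
\begin{array}{l|c|c}
\textnormal{condition} & \varepsilon & d\\\hline
N\mid q+1 & 1 & (1,1,1)\\
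N\textnormal{ semiprimitive},\ N\nmid q+1 & -1 & (1,1,1)\\
\lambda_2=-p^j\lambda_0\textnormal{ for some }j,\ n_1\mid q+1 & 1 & (-1,\xi,1)\\
\lambda_2=-p^j\lambda_0\textnormal{ for some }j,\ n_1\textnormal{ semiprimitive},\ n_1\nmid q+1 & -1 & (-1,1,1)
\end{array}
\]
\item\label{item:main-count}
If $N\mid q^2-1$ and the condition in some row holds, then
\[
|X(\F_{q^2})|=q^2+1+\varepsilon q\sum_{\alpha\in\Lo}\frac{\chi_\alpha(d)}{\chi_\alpha(c)}.
\]
In particular, $X$ is then maximal if and only if $\chi_\alpha(c)=\varepsilon\chi_\alpha(d)$ for all $\alpha\in\Lo$, and minimal if and only if $\chi_\alpha(c)=-\varepsilon\chi_\alpha(d)$ for all $\alpha\in\Lo$.
\item\label{item:main-list}
The curve $X$ is maximal if and only if it satisfies the conditions of Theorem~\ref{thm:main-intro}.
\end{parts}
\end{theorem}
\begin{proof}
\begin{parts}
\item
Apply Lemma~\ref{lem:count}\ref{item:count-curve} with $r=q^2$. Each $\alpha$ contributes a number of absolute value $q$, and $|\Lo|=2g$. The total can be $\pm2gq$ only if $(q^2-1)\alpha=0$ for all $\alpha\in\Lo$. Then $N\mid q^2-1$ by Lemma~\ref{lem:group}\ref{item:group-exponent}. Moreover, all Frobenius eigenvalues of $X$ are equal to $\mp q$, so $X$ is supersingular and Corollary~\ref{cor:supersingular} applies.
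\item
By Lemma~\ref{lem:count}\ref{item:count-curve}, it suffices to show for $\alpha\in\Lo$ that
\[
G(\alpha_0)G(\alpha_1)G(\alpha_2)=\varepsilon q^3\chi_\alpha(d).
\]
In the first two rows, this follows from Lemma~\ref{lem:semiprimitive} with $m=N$, because $\sum_i\alpha_i=0$ implies $\prod_i\chi_{\alpha_i}(\xi)=1$. In the last two rows, we have
\[
G(\alpha_0)G(\alpha_2)=G(\alpha_0)G(-p^j\alpha_0)=G(\alpha_0)G(-\alpha_0)=q^2\chi_{\alpha_0}(-1),
\]
and we evaluate $G(\alpha_1)$ by Lemma~\ref{lem:semiprimitive} with $m=n_1$.
\item
The rows with $\varepsilon=1$ give cases \ref{case:fermat} and \ref{case:pair}. If $X$ is maximal and $\varepsilon=-1$, then the character $\alpha\mapsto\chi_\alpha(c)/\chi_\alpha(d)$ equals $-1$ on $\Lo$, so some $n_i$ is $2$ by Lemma~\ref{lem:group}\ref{item:group-sign}. In the second row, this gives case \ref{case:hyperelliptic}. In the fourth row, it is impossible, because $n_1>2$ divides $n_0=n_2$. Conversely, the curves in all three cases are maximal by \ref{item:main-count}.
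\qedhere
\end{parts}
\end{proof}

\begin{corollary}
\label{cor:family}
Let $n\geq2$ and $m\geq3$, and assume that $N:=n(m-1)$ is prime to $p$. The curve $y^n=x^m+x$ is maximal over $\F_{q^2}$ if and only if $N\mid q+1$ or
\[
n\mid q+1,\qquad
m\equiv p^j\bmod N\textnormal{ for some }j\geq0,\qquad
\gcd(2,p-1)\cdot N\mid(q+1)(q-m).
\]
\end{corollary}
\begin{proof}
Order the terms as $x-y^n+x^m$, so that $c=(1,-1,1)$. The group $\Lambda$ is generated by $\alpha:=\frac1N(-m,m-1,1)$, which lies in $\Lo$. We have $n_0=N/\gcd(m,n)$, $n_1=n$ and $n_2=N$.

If $n\mid q+1$, then $\chi_\alpha(c)=\chi_{\alpha_1}(-1)=1$. Thus case \ref{case:fermat} is equivalent to $N\mid q+1$. If some $n_i$ is $2$, then $n\in\{2,3\}$. In that event, $-1$ is an $n$-th power in $\F_{q^2}$ and again $\chi_\alpha(c)=1$, so case \ref{case:hyperelliptic} never occurs.

In case \ref{case:pair}, reduction modulo $m-1$ shows that the two paired indices must be $0$ and $2$. The relation between them then says that $m$ is a power of $p$ modulo $N$. Given $n\mid q+1$, the condition $N\mid q^2-1$ says that
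\[
h:=\frac{q^2-1}N-\frac{q+1}n=\frac{(q+1)(q-m)}N
\]
is an integer. Since $\chi_{\alpha_0}(-1)=\chi_{\alpha_2}(-1)$ and $\xi^{q-1}=-1$, we then have $\chi_\alpha(-1,\xi,1)=\omega(-1)^h$. This is $1$ if and only if $p=2$ or $h$ is even.
\end{proof}

\begin{example}
For $y^3=x^{13}+x$ and $q=125$, we have $N=36$, $13\equiv5^4\bmod36$ and $h=392$. We recover the maximal curve over $\F_{5^6}$ that is the starting point of \cite{dt}.
\end{example}

\begin{corollary}
\label{cor:twists}
Assume that $X_\Lambda$ has genus at least $2$. It has a maximal model over $\F_{q^2}$ if and only if, for some numbering of the coordinates, one of the following holds:
\begin{parts}
\item\label{item:twists-split}
Some trinomial curve with group $\Lambda$ is maximal over $\F_{q^2}$.
\item\label{item:twists-singer}
The group $\Lambda$ is generated by $\frac1N(1,q^2,q^4)$, and $N\mid q^2-q+1$.
\item\label{item:twists-hyperelliptic}
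The group $\Lambda$ is generated by $\frac1N(1,-2,1)$, and $N$ is a semiprimitive divisor of $q^2-1$.
\end{parts}
\end{corollary}
\begin{proof}
Let $Y$ be a maximal model. Frobenius acts on its first cohomology as a scalar, and the automorphism group acts faithfully. Hence all automorphisms of $Y$ are defined over $\F_{q^2}$. The quotient of $Y$ by the Galois group $\Gamma$ of $X_\Lambda\to L$ is a projective line, and Frobenius induces a permutation $\pi$ of the three branch points. As it acts trivially on $\Gamma$ and by $q^2$-th powers on tame inertia, we have $\lambda_i=q^2\lambda_{\pi(i)}$ (after replacing $\pi$ by its inverse if necessary).

If $\pi$ is trivial, then $N\mid q^2-1$ and $Y$ is a twist of the Kummer cover in Section~\ref{subsn:curves} by an element of $\Gamma$. Every character of $\Lambda$ has the form $\alpha\mapsto\chi_\alpha(c)$, so every such twist is obtained by changing the coefficients. This is case \ref{item:twists-split}.

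If $\pi$ is a $3$-cycle, then after renumbering $\Lambda$ is generated by $\frac1N(1,q^2,q^4)$. All $n_i$ are equal to $N$, which divides the odd number $1+q^2+q^4$. Over $\F_{q^6}$, the curve $Y$ is still maximal and the permutation becomes trivial. Theorem~\ref{thm:main-intro} now shows that $N\mid q^3+1$, and so $N\mid q^2-q+1$.

If $\pi$ exchanges $0$ and $2$, then $\lambda_2=q^2\lambda_0$, $n_0=n_2=N$ and $q^4\equiv1\bmod N$. Each alternative in Corollary~\ref{cor:supersingular} then implies that $N$ is semiprimitive. Thus $-1$ is the only element of order $2$ in the group generated by $p$ modulo $N$, and $q^2\equiv\pm1\bmod N$. The minus sign would give $\lambda_1=0$, so we are in case \ref{item:twists-hyperelliptic}.

Conversely, the Hermitian curve over $\F_{q^2}$ is a cyclic cover of the line of degree $q^2-q+1$, branched at three conjugate points. (This is the quotient by a Singer subgroup, see \cite{ckt}.) Its subcover of degree $N$ is maximal and, by the above, has the group in \ref{item:twists-singer}. In case \ref{item:twists-hyperelliptic}, the curve $X_\Lambda$ is the hyperelliptic curve $y^N=x(1-x)$. The trinomial model with $c=(1,1,1)$ is maximal or minimal by Theorem~\ref{thm:main}\ref{item:main-count}, so either this model or its quadratic twist is maximal.
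\end{proof}

\begin{example}
\label{ex:never-maximal}
Let $p=2$ and let $\Lambda$ be generated by $\frac1{55}(1,15,-16)$, so that $X_\Lambda$ is the curve $y^{55}=x(1-x)^{15}$ of genus $25$. It is supersingular, since $\lambda_2=-2^4\lambda_0$ and $n_1=11$ divides $2^5+1$. Cases \ref{item:twists-singer} and \ref{item:twists-hyperelliptic} do not apply, and case \ref{item:twists-split} requires both $11\mid q+1$ and $5\mid q^2-1$. The first condition makes $q$ an odd power of $2$ and the second makes it an even power. Hence this curve has no maximal model over any finite field.
\end{example}

\section{Genera}

In this section, we show that family \ref{case:fermat} of Theorem~\ref{thm:main-intro} already supplies a positive proportion of all genera.

\begin{theorem}
\label{thm:genera}
There is an absolute constant $\delta>0$ such that, for every prime $p$ and all $x\geq x_0(p)$, at least $\delta x$ integers $g\leq x$ are genera of maximal trinomial curves of characteristic $p$. The curves can be taken to be Galois quotients of Hermitian curves.
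\end{theorem}

Let $\cP$ be the set of primes $\ell\nmid2p$ modulo which $-p$ has odd order. It contains the set $\cP_0$ of primes $\ell\equiv3\bmod4$ modulo which $-p$ is a nonzero square. The set $\cP_0$ is defined by congruences and has density $\frac14$. By a theorem of Hasse \cite{hasse}, the Dirichlet density of $\cP$ is $\frac13$ for odd $p$ and $\frac7{24}$ for $p=2$. In particular,
\begin{equation}
\label{eq:hasse}
\sum_{\ell\in\cP:\ \ell\leq y}\frac1\ell\geq\Big(\frac7{24}-o(1)\Big)\log\log y
\qquad\textnormal{for }y\to\infty.
\end{equation}

\begin{lemma}
\label{lem:construction}
Let $N$ be a product of distinct primes in $\cP$ and let $d_0,d_1,d_2$ be pairwise coprime divisors of $N$. Then there is a maximal trinomial curve of characteristic $p$ whose genus satisfies
\[
2g-2=N-d_0-d_1-d_2,
\]
and which is a Galois quotient of a Hermitian curve.
\end{lemma}
\begin{proof}
For each prime $\ell\mid N$, choose a triple in $(\frac1\ell\Z/\Z)^3$ with sum $0$ whose $i$-th coordinate vanishes if and only if $\ell\mid d_i$. (A permutation of $\frac1\ell(0,1,-1)$ or $\frac1\ell(1,1,-2)$ will do.) These triples generate a group $\Lambda$ of order $N$ with $|\ker(\lambda_i)|=d_i$, and \eqref{eq:genus} gives the genus. The order $k$ of $-p$ modulo $N$ is odd, so $N\mid q+1$ for $q=p^k$. The curve with $c=(1,1,1)$ is therefore maximal over $\F_{q^2}$. It is a subcover of the abelian cover of $L$ given by $u_i=x_i^{q+1}$, which is the Hermitian curve.
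\end{proof}

The admissible numbers $N$ have density zero. However, each prime factor of $N$ can be used in four ways, and $4\cdot\frac7{24}>1$. We will show, by a second moment argument of the kind introduced by Romanoff \cite{romanoff}, that different choices do not give the same genus too often.

We use two standard consequences of the upper bound sieve, both with absolute implied constants. (See \cite[Chapters~2 and~3]{hr}.) The first is the Brun--Titchmarsh inequality, in the form
\begin{equation}
\label{eq:brun-titchmarsh}
\sum_{\substack{y<\pi\leq y^2\textnormal{ prime}:\\\pi\equiv a\bmod s}}\frac1\pi\ll\frac1{\varphi(s)}
\qquad\textnormal{for }y\geq2,\ s\leq y^{1/2},\ \gcd(a,s)=1.
\end{equation}
The second is the bound for simultaneous prime values of two linear forms. Let $M,M'\leq x^{1/4}$ be positive integers and let $\Delta\neq0$. Then the number of pairs of primes $(\ell,\ell')$ with $M\ell-M'\ell'=\Delta$ and $M\ell\leq x$ is
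\begin{equation}
\label{eq:sieve}
\ll\frac{x}{\lcm(M,M')(\log x)^2}\prod_{\rho\mid MM'\Delta\textnormal{ prime}}\Big(1-\frac1\rho\Big)^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:genera}]
Throughout, $x$ is sufficiently large in terms of $p$, and the implied constants are absolute. Put $z:=x^{0.001}$. Let $\cA$ be the set of tuples $a=(a_0,a_1,a_2,a_3)$ of positive integers whose product $m$ is squarefree, is at most $z$, and has all its prime factors in $\cP\cap(\log x,z^{1/8}]$. Let
\[
W:=\sum_{a\in\cA}\frac1m.
\]
Without the condition $m\leq z$, this sum would be $\prod_\ell(1+4/\ell)$, taken over the allowed primes. With respect to the weights $1/m$, the mean value of $\log m$ would be $\sum_\ell4\log\ell/(\ell+4)\leq(\frac12+o(1))\log z$. By Markov's inequality and \eqref{eq:hasse}, we get
\begin{equation}
\label{eq:W}
W\geq\frac13\prod_\ell\Big(1+\frac4\ell\Big)\geq(\log x)^{7/6-o(1)}\geq\log x.
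\end{equation}

Consider all tuples $(a,\pi_0,\pi_1,\ell)$ with $a\in\cA$ and $\pi_0,\pi_1,\ell\in\cP_0$ such that
\[
x^{0.03}<\pi_0\leq x^{0.06},\qquad
x^{0.01}<\pi_1\leq x^{0.02},\qquad
x/2<M\ell\leq x,
\]
where $M:=m\pi_0\pi_1$. Note that $M\leq x^{0.081}$ and $\ell>x^{0.9}$. Put
\[
\sigma:=a_0\pi_0+a_1\pi_1+a_2,
\]
and let $R(g)$ be the number of tuples with $2g-2=M\ell-\sigma$. If $R(g)>0$, then $1\leq g\leq x$, and Lemma~\ref{lem:construction}, applied with $N=M\ell$ and $(d_0,d_1,d_2)=(a_0\pi_0,a_1\pi_1,a_2)$, provides a curve of genus $g$. The prime number theorem in arithmetic progressions gives
\begin{equation}
\label{eq:first-moment}
\sum_gR(g)\asymp\frac{xW}{\log x}.
\end{equation}
By the Cauchy--Schwarz inequality, the theorem will follow once we show that
\begin{equation}
\label{eq:second-moment}
\sum_gR(g)^2\ll\frac{xW^2}{(\log x)^2}.
\end{equation}
The right-hand side is at least $x$ by \eqref{eq:W}. The left-hand side counts the pairs of tuples with
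\begin{equation}
\label{eq:collision}
M\ell-\sigma=M'\ell'-\sigma'.
\end{equation}

We begin with the pairs that share $\pi_0$ or $\pi_1$. If $\pi_0=\pi_0'$, we reduce \eqref{eq:collision} modulo $\pi_0$. Since both sides of the resulting congruence lie between $0$ and $\pi_0$, we find
\begin{equation}
\label{eq:shared}
a_1\pi_1+a_2=a_1'\pi_1'+a_2'.
\end{equation}
Also, once all other variables are fixed, there are trivially $O(x/\lcm(M,M'))$ choices for $(\ell,\ell')$.
\begin{itemize}
\item
Let $\pi_0=\pi_0'$ and $\pi_1=\pi_1'$. As $z<\pi_1$, equation \eqref{eq:shared} gives $a_1=a_1'$ and $a_2=a_2'$. Reducing \eqref{eq:collision} modulo $\pi_1$ then gives $a_0=a_0'$. Hence $a_3\ell=a_3'\ell'$, and the two tuples are equal. Their number is $\ll xW^2/(\log x)^2$ by \eqref{eq:first-moment} and \eqref{eq:W}.
\item
Let $\pi_0=\pi_0'$ and $\pi_1\neq\pi_1'$. By \eqref{eq:shared}, the prime $\pi_1'$ is determined by $a$, $a'$ and $\pi_1$. Using $|\cA|^2\leq z^3$ and $\lcm(M,M')\geq\pi_0\pi_1\pi_1'$, we see that the number of pairs is
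\[
\ll z^3\sum_{\pi_0,\pi_1}\frac{x}{\pi_0\pi_1x^{0.01}}\ll x.
\]
\item
Let $\pi_0\neq\pi_0'$ and $\pi_1=\pi_1'$. Given $a$, $a'$, $\pi_0'$ and $\pi_1$, equation \eqref{eq:collision} determines $\pi_0$ modulo $\pi_1$, so the sum of $1/\pi_0$ is $O((\log x)/\pi_1)$. The number of pairs is
\[
\ll z^3\sum_{\pi_0',\pi_1}\frac{x\log x}{\pi_0'\pi_1^2}\ll x.
\]
\end{itemize}

For the remaining pairs, we have $\pi_0\neq\pi_0'$ and $\pi_1\neq\pi_1'$. Put
\[
D:=\gcd(M,M')=\gcd(m,m'),
\qquad
\Delta:=\sigma-\sigma'.
\]
Equation \eqref{eq:collision} implies $D\mid\Delta$. It also implies $\Delta\neq0$, because $\pi_0$ does not divide $M'\ell'$. We now apply \eqref{eq:sieve}. The integer $MM'\Delta$ has $O(\log x)$ prime factors, so those exceeding $\log x$ contribute $O(1)$ to the product. These include all prime factors of $MM'$. Hence the product is
\[
\ll\prod_{\substack{\rho\mid\Delta:\\\rho\leq\log x}}\big(1+\rho^{-1/2}\big)\ll\sum_{s\in\mathcal S:\ s\mid\Delta}s^{-1/2},
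\]
where $\mathcal S$ is the set of squarefree integers $s\leq z$ with no prime factor above $\log x$. (The divisors $s>z$ could be dropped because $\Delta$ has fewer than $z^{1/2}$ divisors.)

Fix $a$, $a'$, $\pi_0'$, $\pi_1'$ and $s\in\mathcal S$. The number $sD\leq z^2$ is squarefree, and the condition $sD\mid\Delta$ prescribes $a_0\pi_0+a_1\pi_1$ modulo $sD$. Since $a_0$ and $a_1$ are coprime, there are at most $\rho-1$ solutions $(\pi_0,\pi_1)$ in units modulo each prime $\rho\mid sD$, and thus at most $\varphi(sD)$ solutions modulo $sD$. By \eqref{eq:brun-titchmarsh},
\[
\sum_{\pi_0,\pi_1:\ sD\mid\Delta}\frac1{\pi_0\pi_1}\ll\frac1{\varphi(s)\varphi(D)}.
\]
Using $\lcm(M,M')=MM'/D$, we conclude that the number of remaining pairs is
\[
\ll\frac{x}{(\log x)^2}
\sum_{a,a'\in\cA}\frac1{mm'}\cdot\frac D{\varphi(D)}
\sum_{\pi_0',\pi_1'}\frac1{\pi_0'\pi_1'}
\sum_{s\geq1}\frac1{s^{1/2}\varphi(s)}
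\ll\frac{xW^2}{(\log x)^2}.
\]
Here $D/\varphi(D)\ll1$, because the prime factors of $D$ exceed $\log x$. This proves \eqref{eq:second-moment}.
\end{proof}

\end{document}
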